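\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\order}[1]{{\cal O}(#1)}
\newcommand{\yb}{\bar y}
\newcommand{\ps}[1]{\left[\!\!\left[#1\right]\!\!\right]}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Leading Light-Quark Corrections to the Top Decay Rate\\
at Fourth and Higher Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the terms $\alpha_s^{n+1}n_l^n$ of $\Gamma(t\to bW)$ for all $n$,
with exact dependence on the $W$ mass. Here $n_l$ is the number of massless
quarks. The Borel transform of these terms is found in closed form, and each
order is a finite sum of harmonic polylogarithms. This gives the
$\alpha_s^4n_l^3$ terms of the top width and of $\Gamma(b\to ul\bar\nu)$
analytically, as well as the residues of all half-integer infrared renormalons.
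The other colour structures at $\order{\alpha_s^4}$ are not computed.
\end{abstract}

\section{Introduction}
The top quark decays before it can form hadrons, so that its width can be
predicted in perturbation theory. In terms of the pole mass, however, the series
converges slowly. The third order still lowers the width by about $0.8\%$, which
is more than scale variation at second order had suggested~\cite{CCGM}. Exact
information on the following orders is therefore of interest.

We neglect the $b$ mass, put $y=M_W^2/M_t^2$ and $\yb=1-y$, and write
\begin{equation}
\Gamma_t=\Gamma_0\sum_{n\ge0}\Big(\frac{\alpha_s}{\pi}\Big)^n\delta^{(n)}(y),
\qquad \Gamma_0=\frac{G_{\rm F}M_t^3|V_{tb}|^2}{8\sqrt2\,\pi},
\qquad \delta^{(0)}=\yb^2(1+2y).
\end{equation}
$M_t$ is the pole mass and $\alpha_s$ the $\overline{\rm MS}$ coupling at
$\mu=M_t$. The subject of this paper is the highest power of $n_l$ in each order,
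\begin{equation}\label{defb}
\delta^{(n+1)}(y)=\frac{C_F}{4}\Big(-\frac{T_Fn_l}{3}\Big)^n\,b_n(y)
+\text{lower powers of }n_l .
\end{equation}
These terms are gauge invariant and define the large-$\beta_0$ limit.

\section{Known results}
The function $\delta^{(1)}$ was found in~\cite{JK}. At second order and $y=0$,
the $n_l$ term was obtained in~\cite{SV,Cz} and the full coefficient
in~\cite{CM}. Chetyrkin, Harlander, Seidensticker and Steinhauser~\cite{CHSS}
included the $W$ mass through order $y^2$ by means of Pad\'e approximants and
found $\delta^{(2)}=-15.6(1.1)$ at the physical point. Exact expansion
coefficients~\cite{BCST} and the complete function~\cite{CLWW} followed. The
highest order available is the third. It is known analytically at leading
colour, including $b_2$~\cite{CLLWWW}, and numerically in full~\cite{CCGM}.

Beyond the third order, the terms (\ref{defb}) have been studied by numerical
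integration over a gluon mass. Beneke and Braun~\cite{BB} tabulated $b_n(0)$,
Mehen~\cite{Mehen} evaluated the Borel sum as a function of $y$, and Ball, Beneke
and Braun~\cite{BBB} treated the total semileptonic rate. Gambino, Gardi and
Ridolfi~\cite{GGR} derived Borel representations of the fully differential
$b\to ul\bar\nu$ rate. We adopt their use of the Borel variable as infrared
regulator.

The step taken here is to carry out the phase-space integration exactly in both
the Borel variable and $y$. To our knowledge, neither the resulting
formula~(\ref{main}) nor an analytic expression for any $b_n$ with $n\ge3$ has
been given before, even at $y=0$.

\section{Method}
The terms (\ref{defb}) come from a chain of $n$ quark loops in one gluon line.
Expressed through the pole mass, the width needs no renormalization other than
that of these loops. In this situation~\cite{BB,BBB}
\begin{equation}\label{borel}
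b_n(y)=\frac{d^n}{du^n}\Big[e^{5u/3}F(u,y)\Big]_{u=0},
\end{equation}
where $F$ is the first-order correction, in units of
$\Gamma_0C_F\alpha_s/4\pi$, with the factor $1/(-k^2)$ of the gluon propagator
replaced by $M_t^{2u}/(-k^2)^{1+u}$. We work in four dimensions and in Feynman
gauge, and set $M_t=1$. Individual contributions are defined by analytic
continuation in $u$. All phase-space integrals below converge for
${\rm Re}\,u<0$, and in that region the partial integrations leave no surface
terms. We abbreviate
\begin{equation}
u_k=k-u,\qquad \nu=\frac{\sin\pi u}{\pi u},\qquad
N=\frac{\Gamma(1+u)\Gamma(1-2u)}{\Gamma(1-u)},\qquad \tau_0=\frac{\yb^2}{y}.
\end{equation}

\paragraph{Integrands.}
The polarization sum of the $W$ is $q^\mu q^\nu/y-g^{\mu\nu}$. By the Ward
identity, the first part ($S$) is a scalar current multiplied by the bare top
mass. We call the second part $V$ and normalize both to the Born value $\yb^2$.
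Then
\begin{equation}\label{split}
F=F_S+2yF_V=(1+2y)F_S+2y\,\Delta F,\qquad \Delta F=F_V-F_S .
\end{equation}
Let $p$ be the top momentum, and put $P=p-q$, $l=p-k$, $r=P-k$, $s=P^2$,
$G=-k^2$, $T=1-l^2$ and $D=-r^2$. The forward amplitude is $(\yb+s)/(-s)$ at tree
level. Its one-gluon correction is
\begin{equation}\label{forward}
-\int\frac{d^4k}{i\pi^2}\,\frac1{G^{1+u}D}
\Big[\frac{n_{bb}}{s^2}-\frac{2n_{tb}}{sT}+\frac{n_{tt}}{T^2}\Big],
\end{equation}
where the subscripts name the lines joined by the gluon. Terms with $\gamma_5$
vanish, since there are only three independent momenta. The traces give
\begin{align}
n_{bb}&=4s\,(pr)-8(pP)(Pr), & n_{tb}^S&=8(pP)(lr)-4(Pr),\nonumber\\
n_{tt}&=16(lr)-8(pl)(lr)-4T(pr), & n_{tb}^V&=8(pr)(Pl)-4(Pr),
\end{align}
with
\begin{align*}
2pP&=\yb+s, & 2pr&=\yb+s-T+G, & 2pl&=2-T+G,\\
2Pr&=s-D+G, & 2Pl&=\yb-D+G, & 2lr&=\yb-T-D .
\end{align*}

\paragraph{Virtual corrections.}
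The two-particle cut sets $s=0$ and replaces $1/(-s)$ by $\yb$. The $b$
self-energy and the terms of $n_{tb}$ proportional to $T$ are then scaleless.
What remains is
\begin{align}
F_S^{\rm virt}&=-4(\yb^2V_0-V_1+y\yb J_0)+\yb^2(z_2+2z_m),\nonumber\\
\Delta F^{\rm virt}&=-4(2\yb V_1+V_2-\yb J_1)-2\yb^2z_m .\label{virt}
\end{align}
Here $V_j$ and $J_j$ are the integrals of $\yb\,G^{j-1-u}/(TD)$ and
$G^{j-1-u}/T$ with the measure of (\ref{forward}). The on-shell constants $-z_m$
and $z_2$ are the value and the slope at $p\!\!\!/=1$ of the self-energy
$u^{-1}\int_0^1d\xi\,\xi^u(4-2\xi p\!\!\!/)[(1-\xi)(1-\xi p^2)]^{-u}$
(cf.~\cite{pole}). Feynman parameters give
\begin{gather}
z_m=-\frac{6N}{uu_2},\qquad z_2=(1+u)z_m,\qquad
J_0=\frac N{uu_1},\qquad J_1=-\frac{2(1-2u)N}{uu_1u_2},\nonumber\\
V_0=-\frac{N\yb}{2u}\int_0^1\frac{d\xi}{[\xi(\yb+y\xi)]^{1+u}}=\frac{Nh}{2u^2},
\qquad h=\yb\;{}_2F_1(1,1+u;1-u;y).
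\end{gather}
Comparison of Taylor coefficients shows that
\begin{equation}\label{hode}
h'=u\Big(\frac{h-1}y+\frac{2h}{\yb}\Big),\qquad
\yb h=1+y-\frac{2(1-2u)y}{u_1}\,{}_2F_1(1,u;2-u;y).
\end{equation}
Since $V_{j+1}(u)=V_j(u-1)$, the second identity yields
\begin{equation}
V_1=\frac N{2uu_1}\Big(\frac{1-y^2}y-\tau_0h\Big),\qquad
V_2=\frac{u_1}{u_2}\tau_0V_1-\frac{(1-2u)(1-y^2)N}{uu_1u_2\,y}.
\end{equation}

\paragraph{Real emission.}
The three-particle cut sets $D=0$ and gives the gluon a squared mass
$\kappa=-G$, with spectral density $-u\nu\kappa^{-1-u}$. It contributes
$\ps{M_S}$ to $F_S$ and $\ps{\Delta M}$ to $\Delta F$, where
\begin{align}
\ps{\phi}&=-u\nu\int\frac{d\kappa}{\kappa^{1+u}}\iint_{\rm Dalitz}dT\,ds\;\phi,
\nonumber\\
M_S&=\frac{4(\yb^2+\kappa)}{sT}+\frac{4\yb+2s}T-\frac{2\yb(2+\kappa)}{T^2}
+\frac{2T-4\yb}s-\frac{2\yb\kappa}{s^2}-4,\nonumber\\
\Delta M&=\frac{4\kappa(\kappa-2\yb)}{sT}-\frac{4\kappa}T+\frac{4\kappa}s+4 .
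\label{real}
\end{align}

On the boundary of the Dalitz region the three momenta are collinear, so the
massless $b$ quark has only one light-cone component. Let $x$ and $z=1-x$ be the
shares of the gluon and the $W$ in the other component. The boundary is then
the closed curve
\begin{equation}
s(x)=\frac{x(\yb-x)}z,\qquad T=x+\frac{\kappa z}x,\qquad s(x)\ge\kappa .
\end{equation}
The point of this parametrization is that $s(x)$ does not depend on $\kappa$.
For $\phi=\phi(T,s)$, a change of $\kappa$ only moves the boundary, and
$\partial_\kappa\iint\phi=-\int dx\,s'(x)\,(z/x)\,\phi$. We integrate by parts
in $\kappa$ and substitute $\kappa=\tau v$, to obtain
\begin{equation}\label{stokes}
\ps{\kappa^j\phi}=\frac{u\nu}{u-j}\int_0^{\yb}dx\,x\,s'(x)\,\tau^{j-u}
\int_0^wdv\,v^{j-u}\,\phi\big(x(1+v),s(x)\big).
\end{equation}
Here $\tau=x^2/z$ and $w=(\yb-x)/x$, so that $s=\tau w$. The terms of
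(\ref{real}) fall into three classes.

\paragraph{(i) Terms without $T$ in the denominator.}
Define $\av g=-u\nu\int_0^{\yb}dx\,g\,s(x)^{-u}$ and
\begin{equation}
A=\av{1/x},\qquad B=\av{1/z},\qquad R=-\av1/u,\qquad S=\av s/u_1 .
\end{equation}
The differentials of $s^{-u}$, $zs^{-u}$ and $zs^{1-u}$ integrate to zero.
Together with $s=1+y-z-y/z$, this gives
\begin{align}
\av{1/(\yb-x)}&=A+B, & u_1R&=\yb A-yB,\nonumber\\
u_2\av z&=-u[(1+y)R+yB], & u_2S&=-u(1+y)R-2yB .\label{rel}
\end{align}
The invariance of $s$ under $z\to y/z$ gives $\av{z^{-1-k}}=y^{-k}\av{z^{k-1}}$.
From $\partial_ys^{-u}=us^{-u}/(\yb-x)$ and partial fractions,
\begin{equation}\label{ode1}
\yb A'=u(2A+B),\qquad yB'=uA,\qquad R'=-A-B,\qquad S'=-B-uR .
\end{equation}
For the present class the $v$ integral in (\ref{stokes}) is elementary. One
partial integration in $x$ leads to
\begin{gather}
\ps{\frac1s}=-\frac R{uu_1},\qquad \ps1=-\frac S{uu_1},\qquad
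\ps{\frac\kappa{s^2}}=\frac R{u_1u_2},\qquad
\ps{\frac\kappa s}=\frac S{u_1u_2},\nonumber\\
\ps{\frac Ts}=-\frac{u_1\yb R+S}{uu_1u_2}.
\end{gather}

\paragraph{(ii) Terms without $s$ in the denominator.}
At fixed $\sigma=1-T$, the range of $s$ has length
$(1-y/\sigma)\lambda^{1/2}(1,\sigma,\kappa)$ and midpoint
$[(\sigma-y)T+(\sigma+y)\kappa]/(2\sigma)$, where $\lambda$ is the K\"all\'en
function. Moreover, $\lambda^{1/2}(1,y,\kappa)$ is the length of the $x$ interval
on which $s(x)\ge\kappa$. Hence
$-u\nu\int d\kappa\,\kappa^{j-1-u}\lambda^{1/2}(1,\sigma,\kappa)$ equals
$R(\sigma)$ for $j=0$ and $S(\sigma)$ for $j=1$. It follows that
\begin{align}
\ps{\frac1{T^n}}&=\int_y^1d\sigma\,\Big(1-\frac y\sigma\Big)
\frac{R(\sigma)}{(1-\sigma)^n},\nonumber\\
\ps{\frac{2s}T}&=\int_y^1d\sigma\,\Big[\Big(1-\frac y\sigma\Big)^2R(\sigma)
+\Big(1-\frac{y^2}{\sigma^2}\Big)\frac{S(\sigma)}{1-\sigma}\Big],\label{sig}
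\end{align}
and that $\ps{\kappa/T^n}$ is the first integral with $S$ in place of $R$. Only
one new function appears,
\begin{equation}
\Lambda=\int_y^1\frac{B(\sigma)\,d\sigma}{1-\sigma}.
\end{equation}
In terms of it,
\begin{align}
\ps{\frac1T}&=\frac{uR+yB-u\yb\Lambda}{uu_1},\nonumber\\
\ps{\frac1{T^2}}&=\Big(\frac{\yb}2+\frac y{u_1}\Big)\Lambda
-\frac{(1+u)(u_1R-yB)}{2uu_1},\nonumber\\
\ps{\frac\kappa T}&=-\frac{2(1-2u)\yb\Lambda}{u_1u_2}
-\frac{2(3-2u)yB+u(7-4u-y)R}{u_1u_2^2},\label{class2}\\
\ps{\frac\kappa{T^2}}&=\frac{1-2u}{u_1}\Big(\yb+\frac{2y}{u_2}\Big)\Lambda-S
+\frac{u\yb R}{u_1}-\frac{y(B-uR)}{u_1u_2},\nonumber\\
\ps{\frac{2s}T}&=\frac{2(1-2u)[y^2B-u(1-y^2)\Lambda]}{uu_1u_2}
+\frac{(1+y)R+S}{u_2}+\frac{2y(B+uR)}{uu_1}-\frac{2uR}{u_1u_2}.\nonumber
\end{align}
To verify these equations, differentiate (\ref{sig}) and (\ref{class2}) twice
in $y$ (three times for $2s/T$) and use (\ref{rel}) and (\ref{ode1}). Both sides
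are $\yb^{-2u}$ times a power series in $\yb$, so they cannot differ by a
polynomial.

\paragraph{(iii) Terms with $1/(sT)$.}
Put
\begin{equation}
\ell=\frac{s'}s=\frac1x+\frac1z-\frac1{\yb-x},\qquad
\Psi=\int_0^w\frac{v^{-u}dv}{1+v},\qquad
\{g\}=u^2\nu\int_0^{\yb}dx\,g\,\tau^{-u}\Psi .
\end{equation}
In (\ref{stokes}) we divide $v^j$ by $1+v$ and drop the total derivatives
$\ell s^{j-u}$. For $j=2$ we also need
$\av{\tau s\ell}=-\av{s\tau'}/u_1=-\yb S/y$, which follows from
$\tau'=z^{-2}-1$ and the symmetry $z\to y/z$. Thus
\begin{equation}
\ps{\frac1{sT}}=\frac{\{\ell\}}{u^2},\qquad
\ps{\frac\kappa{sT}}=\frac{\{\tau\ell\}}{uu_1},\qquad
\ps{\frac{\kappa^2}{sT}}=\frac{\yb S}{yu_1u_2}-\frac{\{\tau^2\ell\}}{uu_2}.
\end{equation}
The arguments decompose as
\begin{align}
\tau\ell&=\tau'+\frac{\yb}{yz}-\frac{\tau_0}{\yb-x},\nonumber\\
\tau^2\ell&=\tau\tau'+\frac{\yb}y\Big(\tau'+2-\frac2z\Big)
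-\tau_0\Big(1-\frac1{yz}\Big)-\frac{\tau_0^2}{\yb-x}.
\end{align}
From $\tau^{-u}\partial_y\Psi=-s^{-u}/\yb$ we get $\{1/z\}=-u\Lambda$. From
$\tau^{-u}\partial_x\Psi=-s^{-u}/x$ we get the rule
$\{g'-ug(2/x+1/z)\}=-u\av{g/x}$. For $g=1,x,\tau,\tau^2$ it gives
\begin{align}
2\{1/x\}&=A+u\Lambda, & u_1\{1\}&=u^2(R-\Lambda),\nonumber\\
u_1\{\tau'\}&=-u(B+uR), & u_2\{\tau\tau'\}&=-uU,
\end{align}
where $U=\av{x^3/z^2}=-u(3+1/y)R-3B-\av z$.

The only integral left is $Q=-\{1/(\yb-x)\}$. After the rescaling
$x\to\yb x$, the function $\Psi$ no longer depends on $y$, and differentiation
gives
\begin{equation}\label{qode}
Q'=u\Big[\Big(\frac1y+\frac2{\yb}\Big)Q-\frac{u\Lambda}{y\yb}\Big].
\end{equation}
The homogeneous part is the same as in (\ref{hode}). Real and virtual terms can
therefore be combined into
\begin{equation}
W=\tfrac12N(h-1)-Q+u\Lambda,\qquad E=N-u\Lambda .
\end{equation}
The combinations $K_j=V_j-(-1)^j\ps{\kappa^j/(sT)}$ become
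\begin{align}
u^2K_0&=W+\tfrac12(E-A),\nonumber\\
uu_1K_1&=-\tau_0W+\yb E-\frac u{u_1}(B+uR),\label{K}\\
uu_2K_2&=-\tau_0^2W+\frac{\yb}y\Big[\yb^2-\frac{(1-2u)(1+y)}{u_1}\Big]E
+\frac{u\yb(uyR-B-S)}{yu_1}-\frac{uU}{u_2}.\nonumber
\end{align}
Adding (\ref{virt}) and (\ref{real}), we arrive at
\begin{align}
F_S={}&-4\yb^2K_0+4K_1-4y\yb J_0+(3+u)\yb^2z_m\nonumber\\
&+\ps{\frac{4\yb+2s}T-\frac{2\yb(2+\kappa)}{T^2}}
+\frac{2(3-2u)(\yb R+S)}{uu_1u_2},\nonumber\\
\Delta F={}&-8\yb K_1-4K_2+4\yb J_1-2\yb^2z_m-4\ps{\frac\kappa T}
-\frac{8S}{uu_2}.\label{sum}
\end{align}

\section{Results}
We insert (\ref{class2}) and (\ref{K}) into (\ref{sum}) and (\ref{split}), and
simplify with (\ref{rel}). For $0<y<1$ the Borel transform is
\begin{equation}\label{main}
\boxed{\begin{aligned}
F(u,y)={}&c_WW+c_E(A-E)+\frac{36(1-y^2)}{uu_2}(E-N)\\
&-\frac{4(1-2y+4y^2)}{u_1^2}(B+uR)+c_RR+c_BB
\end{aligned}}
\end{equation}
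with $R=(\yb A-yB)/u_1$ and
\begin{align}
c_W&=-\frac{4\yb^2\,[u^2+(2-3u-u^2)y+4y^2]}{u^2u_1u_2\,y},\qquad
c_E=\frac{2(2+2u+u^2-3u^3)}{u^2u_1u_2}\,\delta^{(0)},\nonumber\\
c_R&=\frac{4[5-12u+5u^2+(5-7u+5u^2)y]}{u_1u_2^2}
+\frac{8y(u_4-2u_1u_3y)}{u_2^3},\\
c_B&=\frac{4[2u_2-(17-10u)y+(10-4u)y^2]}{u_1u_2^2}
-\frac{4(2+3u)y\yb(1+2y)}{uu_2}+\frac{8(8-4u+u^2)y^2}{uu_2^3}.\nonumber
\end{align}
Expanding the integrals that define $A$ and $B$ in $\yb$, we find
\begin{gather}
A=\frac{\Gamma(1-u)\,\yb^{-2u}}{\Gamma(1+u)\Gamma(1-2u)}\,
{}_2F_1(-u,-u;1-2u;\yb),\qquad B=-\frac1u\sum_{m\ge1}t_m,\nonumber\\
E=N+\sum_{m\ge1}\frac{t_m}{m-2u},\qquad
t_m=\frac{\nu u^2\,\Gamma(m-u)^2\,\yb^{\,m-2u}}{\Gamma(m)\Gamma(m+1-2u)}.
\label{explicit}
\end{gather}
By (\ref{hode}), (\ref{ode1}) and (\ref{qode}), the four functions obey
\begin{equation}\label{ode}
A'=u\frac{2A+B}{\yb},\quad B'=u\frac Ay,\quad E'=u\frac B{\yb},\quad
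W'=u\Big(\frac Wy+\frac{2W+E-B}{\yb}\Big).
\end{equation}
For $u<0$ the bound $\Psi\le w^{1-u}/u_1$ shows that $Q$, and hence $W$, stays
finite as $y\to0$. This excludes the homogeneous solution $(y/\yb^2)^u$, so that
\begin{equation}\label{Wint}
W=u\Big(\frac y{\yb^2}\Big)^u\int_0^yd\sigma\,\sigma^{-u}(1-\sigma)^{2u-1}
\big[E(\sigma)-B(\sigma)\big].
\end{equation}

\paragraph{All orders.}
For $f=(A,B,E,W)^T$, the system (\ref{ode}) reads $f'=u(M_0/y+M_1/\yb)f$ with
constant integer matrices $M_0$ and $M_1$. This is the canonical form
of~\cite{Henn}, with $u$ in the role of the dimensional regulator. Its solution
in harmonic polylogarithms~\cite{RV} is
\begin{equation}\label{hpl}
f=\sum_{k\ge0}u^k\sum_{a_1,\dots,a_k\in\{0,1\}}H_{a_1\dots a_k}(y)\,
M_{a_1}\cdots M_{a_k}f_0,\qquad
f_0=\begin{pmatrix}\nu\\2u\nu[\psi(1-u)-\psi(1)]\\E_0\\0\end{pmatrix}.
\end{equation}
The vector $f_0$ is the limit of $f$ for $y\to0$ with $\ln y$ omitted. The entry
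for $A$ follows from $s(x)=x$ at $y=0$. The entry for $B$ follows on writing
$x^{-u}=1+(x^{-u}-1)$ in its integral; each part contributes
$u\nu[\psi(1-u)-\psi(1)]$. Finally, (\ref{explicit}) gives
\begin{align}
E_0&=N+\nu u^2\sum_{m\ge1}\frac1{(m-2u)^2}
\exp\Big[\sum_{k\ge2}\frac{2-2^k}k\,\zeta(k,m)\,u^k\Big]\nonumber\\
&=1+3\zeta_2u^2+6\zeta_3u^3+\tfrac{67}4\zeta_4u^4+\chi u^5+\order{u^6},
\qquad \chi=25\zeta_5+2\zeta_2\zeta_3 .
\end{align}
Here $\zeta(k,m)$ is the Hurwitz function, and we used the Euler sums
\[
\sum_m\frac{\zeta(2,m)}{m^2}=\tfrac74\zeta_4,\quad
\sum_m\frac{\zeta(2,m)}{m^3}=\tfrac{11}2\zeta_5-2\zeta_2\zeta_3,\quad
\sum_m\frac{\zeta(3,m)}{m^2}=3\zeta_2\zeta_3-\tfrac92\zeta_5 .
\]
The coefficients in (\ref{main}) have at most double poles at $u=0$. Equations
(\ref{borel}), (\ref{main}) and (\ref{hpl}) thus give every $b_n(y)$ exactly, as a
finite sum of harmonic polylogarithms of weight at most $n+2$.

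\paragraph{Fourth order.}
The new term at $\order{\alpha_s^4}$ is
$\delta^{(4)}=-C_F(T_Fn_l)^3\,b_3/108+\order{n_l^2}$. Its expansion in the $W$
mass is obtained by solving (\ref{ode}) term by term in $y^n$ and $y^n\ln y$,
starting from $f_0$:
\begin{align}
b_3(y)={}&-\frac{27289}{54}-\frac{12277}{27}\zeta_2+266\zeta_3+37\zeta_4-12\chi
\nonumber\\
&+y\Big[\frac{15121}9-\frac{1348}3\zeta_2-384\zeta_3-384\zeta_4\Big]\nonumber\\
&+y^2\Big[-\frac{158941}{36}+\frac{2038}9\zeta_2+90\zeta_3+1479\zeta_4+36\chi
+\Big(\frac{6425}{18}-126\zeta_2\Big)\ln y\Big]\nonumber\\
&+y^3\Big[\frac{10360811}{3888}+\frac{23917}{27}\zeta_2+460\zeta_3-624\zeta_4
-24\chi-\Big(\frac{147241}{324}-120\zeta_2\Big)\ln y\Big]\nonumber\\
&+\order{y^4\ln y}.\label{b3}
\end{align}
At $y_0=(80.377/172.69)^2$, where $y_0^4\approx0.002$, the four displayed terms
are $-1252.05$, $13.82$, $-69.78$ and $37.37$. Their sum gives
\begin{equation}
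\delta^{(4)}(y_0)\approx11.8\,C_F(T_Fn_l)^3+\order{n_l^2}.
\end{equation}
Relative to the Born rate, the $W$ mass increases this term by $15\%$. With the
replacement $n_l\to n_l-33/2$ of naive non-abelianization~\cite{BG,BB} and
$\alpha_s=0.108$, it would lower the width by about $7$~MeV. That replacement is
a heuristic, and the last number only indicates the size of the full correction.

\paragraph{Renormalons.}
Let $m$ be a positive odd integer. By (\ref{explicit}), $A$, $B$ and $R$ are
regular at $u=m/2$, while $N$ and $E-N$ have the same $y$-independent pole
$N_m/(m-2u)$. By (\ref{hode}) and (\ref{ode}), a constant added to $E$ changes $W$
by that constant times $(h-1)/2$. The expansion of (\ref{Wint}) in $y$ produces
further poles only at integer $u$. Hence, up to regular terms,
\begin{equation}
F\simeq\frac{N_m}{m-2u}\Big[c_W(h-1)-2c_E+\frac{36(1-y^2)}{uu_2}\Big]_{u=m/2},
\qquad N_m=\frac{\Gamma(1+m/2)}{\Gamma(1-m/2)\Gamma(m)}.
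\end{equation}
Each residue is rational in $y$, because the series in
$h=\yb^{-2u}{}_2F_1(-u,-2u;1-u;y)$ terminates. The first two poles are
\begin{equation}\label{poles}
F\simeq-\frac{12\yb(1+y+2y^2)}{1-2u},\qquad
F\simeq\frac{77+19y-315y^2+521y^3-110y^4}{6\yb\,(3-2u)}.
\end{equation}

\paragraph{Checks.}
None of the following results entered the derivation.
\begin{enumerate}
\item At $u=0$ the poles in (\ref{main}) cancel and leave the result
of~\cite{JK},
\begin{align*}
b_0={}&-4\delta^{(0)}\big[2\zeta_2+2{\rm Li}_2(y)+\ln y\ln\yb\big]
-2\yb^2(5+4y)\ln\yb\\
&-4y(1+y)(1-2y)\ln y+\yb(5+9y-6y^2).
\end{align*}
\item The next order reproduces the light-quark term of~\cite{Cz,BCST},
\begin{align*}
-\frac{b_1}{12}={}&-\frac49+\frac{23\pi^2}{108}+\zeta_3
+y\Big(\frac{2\pi^2}9-\frac{19}6\Big)
+y^2\Big(\frac{745}{72}-\frac{31\pi^2}{36}-3\zeta_3-\frac74\ln y\Big)\\
&+y^3\Big(-\frac{5839}{648}+\frac{7\pi^2}{27}+2\zeta_3+\frac53\ln y\Big)+\dots
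\end{align*}
\item At $y=0$ we find
$b_2=-\frac{695}{18}-\frac{728}9\zeta_2+44\zeta_3-64\zeta_4$. This and the first
line of (\ref{b3}) agree with the numerical values $b_2/2=-94.02309$ and
$b_3/2=-626.0250$ in Table~1 of~\cite{BB}.
\item The pole at $u=1/2$ must disappear when $M_t$ is traded for a
short-distance mass~\cite{cancel}. That change adds the pole of
$-z_m(3-2y\partial_y)\delta^{(0)}$, which is $12\yb(1+y+2y^2)/(1-2u)$. It
cancels the first pole in (\ref{poles}) for every $y$.
\end{enumerate}

\section{The rate for $b\to ul\bar\nu$}
In units of $G_{\rm F}^2M_b^5|V_{ub}|^2/(192\pi^3)$, the semileptonic rate is
$2\int_0^1dy\,\Gamma_t/\Gamma_0$. In~\cite{CHSS} this integral was estimated from
a truncated series in $y$. For the terms (\ref{defb}) it can be done exactly.

Substituting $y=z\tilde z$ turns $s$ into $(1-z)(1-\tilde z)$, so the moments of
$B$ and $R$ factorize into Beta functions. Those of $A$ and $E$ then follow from
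(\ref{ode}). With $e_k=k!/(u_1\cdots u_{k+1})$,
\begin{align}
\int_0^1y^kB\,dy&=-u\nu e_k^2, & \int_0^1y^kR\,dy&=\nu e_ke_{k+1},\nonumber\\
\int_0^1y^kA\,dy&=(k+1)\nu e_k^2, &
\int_0^1y^kE\,dy&=\frac{E_0-\nu u^2\sum_{j=0}^ke_j^2}{k+1}.
\end{align}
For $\mu_k=\int_0^1y^kW\,dy$, integration of $(y^k\yb W)'$ gives
\begin{equation}
u_{k+1}\,\mu_k=(k+u)\,\mu_{k-1}+u\int_0^1y^k(E-B)\,dy\qquad(k\ge0).
\end{equation}
Only $\mu_{-1}$ remains, and (\ref{main}) integrates to
\begin{align}
\int_0^1F\,dy={}&-\frac{16(1+u)(1-2u)}{uu_1u_2u_4}\,\mu_{-1}
-\frac{24+38u-62u^2-103u^3+9u^4}{3u^2u_1u_2u_4}\,E_0\nonumber\\
&+\frac{24(E_0-N)}{uu_2}+\nu\,\Theta(u).
\end{align}
The rational function $\Theta$ collects the terms containing $e_0,\dots,e_3$.
The moment $\mu_{-1}$ is obtained from (\ref{hpl}) by prefixing an index $0$ and
setting $y=1$. Their expansions are
\begin{align}
\Theta&=\frac1{u^2}+\frac{10}{3u}+\frac{69}8+\frac{737}{96}u
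+\frac{11783}{1152}u^2+\frac{242477}{13824}u^3+\dots,\nonumber\\
\mu_{-1}&=\zeta_2u+5\zeta_3u^2+\tfrac{89}4\zeta_4u^3
+\big(\tfrac{87}2\zeta_5+9\zeta_2\zeta_3\big)u^4+\dots
\end{align}
At fourth order this gives
\begin{equation}
\int_0^1b_3\,dy=\frac{1517395}{3456}-\frac{7751}{144}\zeta_2
+\frac{2687}{12}\zeta_3-\frac{2269}4\zeta_4-672\zeta_5-120\zeta_2\zeta_3
=-928.359\ldots
\end{equation}
The coefficient of $C_F(T_Fn_l)^3(\alpha_s/\pi)^4$ in the semileptonic rate is
therefore $17.1918\ldots$

The same formula gives
$-\frac{1009}{288}+\frac{77\pi^2}{216}+\frac83\zeta_3$ for the coefficient of
$C_FT_Fn_l(\alpha_s/\pi)^2$ and $-6.9195$ for that of
$C_F(T_Fn_l)^2(\alpha_s/\pi)^3$, in agreement with~\cite{vR} and~\cite{FU}. The
ratio $\int b_3\,dy/\int b_0\,dy=256.481$ agrees with the numerical result
of~\cite{BBB}. These comparisons test (\ref{main}) through fourth order with
contributions from the whole range of $y$.

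\begin{thebibliography}{99}
\bibitem{CCGM} L.~Chen, X.~Chen, X.~Guan and Y.-Q.~Ma, arXiv:2309.01937;
arXiv:2602.11879.
\bibitem{JK} M.~Je\.zabek and J.H.~K\"uhn, Nucl.\ Phys.\ B 314 (1989) 1.
\bibitem{SV} B.H.~Smith and M.B.~Voloshin, hep-ph/9405204.
\bibitem{Cz} A.~Czarnecki, Acta Phys.\ Pol.\ B 26 (1995) 845.
\bibitem{CM} A.~Czarnecki and K.~Melnikov, Nucl.\ Phys.\ B 544 (1999) 520.
\bibitem{CHSS} K.G.~Chetyrkin, R.~Harlander, T.~Seidensticker and M.~Steinhauser,
hep-ph/9910339; Phys.\ Rev.\ D 60 (1999) 114015.
\bibitem{BCST} I.~Blokland, A.~Czarnecki, M.~\'Slusarczyk and F.~Tkachov,
Phys.\ Rev.\ Lett.\ 93 (2004) 062001; Phys.\ Rev.\ D 71 (2005) 054004.
\bibitem{CLWW} L.-B.~Chen, H.T.~Li, J.~Wang and Y.~Wang, arXiv:2212.06341.
\bibitem{CLLWWW} L.-B.~Chen, H.T.~Li, Z.~Li, J.~Wang, Y.~Wang and Q.-F.~Wu,
arXiv:2309.00762.
\bibitem{BB} M.~Beneke and V.M.~Braun, Phys.\ Lett.\ B 348 (1995) 513.
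\bibitem{Mehen} T.~Mehen, hep-ph/9707403.
\bibitem{BBB} P.~Ball, M.~Beneke and V.M.~Braun, Phys.\ Rev.\ D 52 (1995) 3929.
\bibitem{GGR} P.~Gambino, E.~Gardi and G.~Ridolfi, hep-ph/0610140.
\bibitem{pole} M.~Beneke and V.M.~Braun, Nucl.\ Phys.\ B 426 (1994) 301.
\bibitem{Henn} J.M.~Henn, Phys.\ Rev.\ Lett.\ 110 (2013) 251601.
\bibitem{RV} E.~Remiddi and J.A.M.~Vermaseren,
Int.\ J.\ Mod.\ Phys.\ A 15 (2000) 725.
\bibitem{BG} D.J.~Broadhurst and A.G.~Grozin, hep-ph/9410240.
\bibitem{cancel} I.I.~Bigi, M.A.~Shifman, N.G.~Uraltsev and A.I.~Vainshtein,
Phys.\ Rev.\ D 50 (1994) 2234; M.~Beneke, V.M.~Braun and V.I.~Zakharov,
Phys.\ Rev.\ Lett.\ 73 (1994) 3058.
\bibitem{vR} T.~van Ritbergen, Phys.\ Lett.\ B 454 (1999) 353.
\bibitem{FU} M.~Fael and J.~Usovitsch, arXiv:2310.03685.
\end{thebibliography}

\end{document}
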